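\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\E{\mathcal E}
\newcommand\gc{\mathfrak c}
\newcommand\od{{\rm od}}
\newcommand\dg{{\rm d}}
\newcommand\aph{\alpha_{\rm ph}}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\capa{Cap}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
\bf\Large Ionization and Screening in a Nonlinear Model of Relativistic Atoms
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the reduced Bogoliubov-Dirac-Fock model of electrons coupled to the Dirac sea. Gravejat, Lewin and S\'er\'e proved that ground states exist exactly when the charge $q$ lies in an interval containing the nuclear charge $Z$. This interval was known to be bounded only for weak radial nuclei, small coupling and one particular cut-off.

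We prove that it is bounded for every positive coupling, every nuclear density and every cut-off covered by their existence theorem. When the regularized kinetic energy grows like $|p|^{1+2s}$ with $0<s<1$, we prove the ionization conjecture: $|q-Z|\le CK$ for $K$ nuclei of unit radius, whatever their charges and positions. More precisely, the largest net charge is of the order of the capacity of the nuclei. The threshold $s=1$ is optimal: for $s>1$, the largest net charge of an atom with nuclear charge at most $Z$ is of exact order $Z^{(s-1)/(3s)}$.
\end{abstract}

\section{Introduction}
This paper is about the net charge that an atom or a molecule can carry when its electrons interact with the Dirac sea. We use the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI}, in the setting of Hainzl, Lewin and S\'er\'e \cite{HLS1,HLS3}, with the exchange term omitted. A ground state is an operator $P$ which fills the spectrum of a self-consistent Dirac operator up to a level $\mu$:
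\begin{equation}\label{scf}
P=\mathbf 1_{(-\infty,\mu)}(H)+\delta_\mu,\qquad H=D-\phi,\qquad \phi=\alpha(\nu-\rho_Q)*|x|^{-1}.
\end{equation}
Here $D$ is the free Dirac operator with an ultraviolet cut-off, $P_-$ is its negative spectral projector and $\rho_Q$ is the density of $Q=P-P_-$. The nuclear density $\nu$ has total charge $Z$, and $0\le\delta_\mu\le\mathbf 1_{\{\mu\}}(H)$.

Gravejat, Lewin and S\'er\'e \cite[Theorem 1]{GLS} showed that a ground state of charge $q$ exists if and only if $q$ belongs to an interval $[q_m,q_M]\ni Z$. Their theorem allows the endpoints to be infinite. They obtained the bound $q_M\le 2Z+o(1)$, and a bound on $q_m$, for radial $\nu\ge0$ in a regime of weak fields and small $\alpha\log\Lambda$, with the cut-off $D=D^0(1-\Delta/\Lambda^2)$. See \cite[Theorem 2]{GLS} and the review \cite{Lewin}.

The \emph{ionization conjecture} asks for much more, namely $q_M\le Z+CK$ for $K$ nuclei. Without the Dirac sea, bounds independent of $Z$ were proved by Benguria and Lieb \cite{BL} in Thomas-Fermi-von Weizs\"acker theory, and by Solovej \cite{So1,So2} for reduced Hartree-Fock and Hartree-Fock atoms. Recent preprints treat other density functionals \cite{BS,CW,Wu} and the many-body Schr\"odinger operator \cite{OAI}. In all these models the electronic density is nonnegative. In \eqref{scf} it has no sign, $Q$ is in general not trace-class, and a strong nucleus creates arbitrarily many pairs.

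We shall prove that $q_m$ and $q_M$ are always finite, and estimate their distance to $Z$ with no smallness, sign or symmetry assumption. The answer depends on the cut-off, as the following heuristic suggests. If $|D|\simeq|p|^m$, the Thomas-Fermi approximation of \eqref{scf} outside the nuclei is $\Delta\phi\simeq\phi^{3/m}$. By the results of Keller and Osserman \cite{Ke,Os}, its solutions obey bounds independent of the source exactly when $m<3$. For $m>3$, screening takes place at distance $Z^{(m-3)/(3m-3)}$.

Our proof has three parts. We first establish a Keller-Osserman estimate for the quantum equation \eqref{scf}. Next we bound the nonlinear vacuum polarization in $L^1$ by a quantity involving $\nabla\phi$ rather than $\phi$. This is what makes the final estimate linear in $K$. We then show that a large number of outer electrons cannot be bound. The weight and the two inequalities used in this last part are those of Lieb \cite{Lieb}, whose method was first applied to the model in \cite{GLS}. Localization by operators commuting with $P_-$ is an idea of \cite{HLS3}. The lower bounds come from a separate convexity argument.

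The results are stated in Section 2 and proved in Section 3.

\section{Model and main results}
We write $p=-i\nabla$, $\jp x=(1+|x|^2)^{1/2}$ and $G(x)=|x|^{-1}$. Schatten norms are denoted by $\|\cdot\|_r$. The Coulomb space $\cC$ has scalar product $\jp{f,g}_\cC=\int f\,(G*g)$, and $\dot H^1=\{V\in L^6:\nabla V\in L^2\}$.

\subsection{Ultraviolet regularization}
Let $D^0=\boldsymbol\alpha\cdot p+\beta$ and $\Lambda>0$. We call \emph{admissible} the two kinds of cut-offs of \cite{GLS}. For the \emph{sharp} cut-off, $D=D^0$ and all operators are compressed to the functions of $L^2(\R^3,\mathbb C^4)$ with momenta $|p|\le\Lambda$. For a \emph{smooth} cut-off, $D=D^0(1+\zeta(|p|^2/\Lambda^2))$ acts on $L^2(\R^3,\mathbb C^4)$. Here $\zeta\in C^3([0,\infty))$ is non-decreasing, $\zeta(0)=0$, $\zeta(t)\ge\varepsilon t^{\varepsilon/2}$ for $t\ge1$ and some $\varepsilon>0$, and $(1+t^j)|\zeta^{(j)}|\le C(1+\zeta)$ for $j\le3$.

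We say that a smooth cut-off is \emph{of order $s>0$} if moreover $\zeta\in C^\infty$ and
$$1+\zeta(t)\ge c(1+t)^s,\qquad |\zeta^{(j)}(t)|\le C_j(1+t)^{s-j}\quad(j\ge0).$$
An example is $\zeta(t)=(1+t)^s-1$. Then $D$ is elliptic of order $m:=1+2s$.

In all cases $T=|D|$, and $P_\pm$ are the positive and negative spectral projectors of $D$. We set $A^{+-}=P_+AP_-$ and so on, $A^\dg=A^{++}+A^{--}$ and $A^\od=A-A^\dg$.

\subsection{The reduced BDF energy and its minimizers}
A \emph{state} is a self-adjoint operator $Q$ with $-P_-\le Q\le P_+$ and $\tr(TM)<\infty$, where $M:=Q^{++}-Q^{--}$. One has $Q^2\le M\le1$. The charge of $Q$ is $\tr Q^\dg$. Its density $\rho_Q\in\cC$ is defined by $\int V\rho_Q=\tr(VQ)^\dg$ for $V\in\dot H^1$. For $\alpha>0$ and a real $\nu\in L^1\cap\cC$ with $\int\nu=Z$, let
$$\E^\nu(Q)=\tr(TM)-\alpha\jp{\nu,\rho_Q}_\cC+\frac\alpha2\|\rho_Q\|_\cC^2,$$
and let $E^\nu(q)$ be its infimum over the states of charge $q$. The linear response of the vacuum is given by the bounded function
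\begin{equation}\label{defB}
B(k)=\frac1{\pi^2|k|^2}\int\frac{\tr_{\mathbb C^4}P_+(p+k)P_-(p)}{T(p+k)+T(p)}\,dp\ge0,
\end{equation}
with $|p|,|p+k|\le\Lambda$ in the sharp case. We set $\aph=\alpha/(1+\alpha B(0))$. We use the following facts from \cite[Theorem 1, Section 3 and Appendix]{GLS}.

\begin{itemize}
\item[(F1)] $E^\nu$ is convex and $1$-Lipschitz, and $|q|-\frac\alpha2\|\nu\|_\cC^2\le E^\nu(q)\le|q|$.
\item[(F2)] Minimizers exist exactly for $q$ in a closed interval $[q_m,q_M]$, possibly unbounded. It contains $Z$ and the minimum point of $E^\nu$. The function $E^\nu$ is strictly convex on it, and has slope $-1$ to its left and $+1$ to its right.
\item[(F3)] A minimizer solves \eqref{scf} with a Lagrange multiplier $\mu\in\partial E^\nu(q)$. Moreover $\rho_Q\in L^1$ and $(1+\alpha B(0))\int(\nu-\rho_Q)=Z-q$. The operator $H$ has the same domain and essential spectrum as $D$.
\item[(F4)] The multiplier $(1+\alpha B(0))/(1+\alpha B(p))$ is the convolution with a finite signed measure $\mathfrak m$ of total mass one.
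\item[(F5)] $\|T^{-1/2}[V,P_-]\|_2\le C\|\nabla V\|_{L^2}$.
\end{itemize}
In particular $|\mu|<1$ when $q_m<q<q_M$. Charge conjugation is an antiunitary map $\mathsf C$ which commutes with real functions and anticommutes with $D$. The map $Q\mapsto-\mathsf CQ\mathsf C^{-1}$ is a symmetry of the problem which reverses the signs of $\nu$, $\rho_Q$, $q$ and $\mu$.

\subsection{Ionization: estimates on $q_m$ and $q_M$}
Our first result has the hypotheses of the existence theorem.

\begin{thm}[Finiteness of $q_m$ and $q_M$]\label{T1}
For every admissible cut-off, every $\alpha>0$ and every $\nu\in L^1\cap\cC$, we have $-\infty<q_m\le q_M<\infty$.
\end{thm}

For a compact set $\Omega$, let $\Omega_r=\{x:\dist(x,\Omega)\le r\}$. The Newtonian capacity is normalized so that a ball has capacity equal to its radius. With $Z_*=1+\|\nu\|_{L^1}$, we define the screening length
$$\ell=\begin{cases}1&\text{if }s<1,\\ \log(3+\|\nu\|_\cC)&\text{if }s=1,\\ Z_*^{(s-1)/(3s)}&\text{if }s>1.\end{cases}$$

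\begin{thm}[Capacity bound on the net charge]\label{T2}
Consider a cut-off of order $s>0$ and let $\alpha>0$. There is a constant $C$, depending only on $\alpha$, $\Lambda$ and $\zeta$, such that for every $\nu\in L^1\cap\cC$ supported in a compact set $\Omega$,
$$\boxed{Z-C\capa(\Omega_\ell)\le q_m\le q_M\le Z+C\capa(\Omega_\ell).}$$
\end{thm}

If $s<1$ and $\nu$ is supported in $K$ balls of radii $r_1,\dots,r_K$, subadditivity of the capacity shows that every ground state satisfies
$$|q-Z|\le C\sum_{k=1}^K(1+r_k),$$
whatever the charges and positions of the nuclei. This is the ionization conjecture for the model. The bound also covers positive ions, since a large positive charge is screened by electrons taken from the sea.

We turn to optimality. Fix $\nu_1\in L^1\cap\cC$ with $\int\nu_1=1$ and put
$$\mathcal I(Z)=\sup_{0\le z\le Z}\max\big\{q_M(z\nu_1)-z,\ z-q_m(z\nu_1)\big\}.$$

\begin{thm}[Lower bounds]\label{T3}
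Let $\alpha>0$.

\noindent$(i)$ For every admissible cut-off, $\lim_{Z\to\infty}\mathcal I(Z)\ge(2\alpha\|\nu_1\|_\cC^2)^{-1}$.

\noindent$(ii)$ For a cut-off of order $s>1$, there is $c>0$ such that $\mathcal I(Z)\ge cZ^{(s-1)/(3s)}$ for all $Z\ge1$. For the sharp cut-off, $\mathcal I(Z)\ge cZ^{1/3}$.
\end{thm}

In $(i)$ we may take for $\nu_1$ the normalized equilibrium measure of $\Omega_{1/2}$, mollified at scale $1/2$. The capacities of $\Omega_r$ and $\Omega_{2r}$ are comparable, by subadditivity. Hence, for $s<1$, the supremum of $|q-Z|$ over all ground states with $\nu$ supported in $\Omega_1$ is bounded above and below by multiples of $\capa(\Omega_1)$. For $s>1$ and $\nu_1$ of compact support, Theorems \ref{T2} and \ref{T3} give
$$cZ^{(s-1)/(3s)}\le\mathcal I(Z)\le CZ^{(s-1)/(3s)}\qquad(Z\ge1).$$

\begin{remark}\rm
We do not prove a matching lower bound for $s=1$, nor an upper rate for the sharp cut-off. Theorem \ref{T3} does not say which endpoint moves away from $Z$, so it disproves only the two-sided bound for steep cut-offs. Unlike \cite[Theorem 2]{GLS}, we do not track the dependence on $\alpha$ and $\Lambda$.
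\end{remark}

\section{Proofs}
Constants may depend on $\alpha$, $\Lambda$ and $\zeta$. We fix a radial mollifier $\eta\ge0$ supported in the unit ball. We also fix $F\in C_c^\infty(\{|p|<\Lambda\})$ with $0\le F\le1$ and $F=1$ near $0$, and write $F$ for $F(p)$. A Hilbert-Schmidt operator $Y$ with range in $L^2(\R^3,\mathbb C^4)$ is identified with a Hilbert space valued function of $x$. Then $|Y(x)|^2$ is the density of $YY^*$.

The off-diagonal solution $X$ of $[D,X]=A^\od$ is
$$\cL(A)=\int_0^\infty e^{-tT}(A^{+-}-A^{-+})e^{-tT}dt.$$
The first order polarization $Q_1[V]=\cL([V,P_-])$ has Fourier kernel
\begin{equation}\label{Q1}
(2\pi)^{-3/2}\,\widehat V(p-p')\,\frac{P_+(p)P_-(p')+P_-(p)P_+(p')}{T(p)+T(p')}.
\end{equation}
Its density is $-\frac1{4\pi}B(p)\Delta V$. We therefore introduce
$$\cD=-\frac1{4\pi}\big(\alpha^{-1}+B(p)\big)\Delta.$$

\subsection{A version of Lieb's argument}
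The next result says that slow electrons cannot be bound by a source of much smaller total charge.

\begin{prop}\label{Lieb}
There is $\epsilon_0>0$, depending only on $\alpha$ and on the admissible cut-off, with the following property. Let $L$ be self-adjoint on a Hilbert space $\mathfrak K$, with $L\le\mu<1$. Let $Y$, $\xi=P_+\xi$ and $\cR$ be Hilbert-Schmidt from $\mathfrak K$ to $L^2(\R^3,\mathbb C^4)$. Let $\varphi\in\dot H^1$ and $\sigma\in L^1$ be real, and let $0\le f_0\in L^1$. If
\begin{equation}\label{system}
T\xi-\xi L=FP_+\varphi Y+\cR,\qquad \cD\varphi=\sigma-|Y|^2,
\end{equation}
then
\begin{multline}\label{Liebineq}
\epsilon_0\|Y\|_2^2\le\|\sigma\|_{L^1}+\|f_0\|_{L^1}+\|\xi-Y\|_2^2+\|\min(|p|,1)Y\|_2^2\\
+\|\varphi Y\|_2^2+\|\cR\|_2^2+\sup_h\|h^{-1}\cR\|_2^2.
\end{multline}
The supremum is over the positive functions $h=G*f'$, $0\le f'\in L^1$, such that $h\ge|\varphi|/\aph$ and $h\ge G*f_0$.
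\end{prop}

\begin{proof}
Let $\rho=|Y|^2$ and $N=\int\rho>0$. Assume that the right side of \eqref{Liebineq} is $\epsilon N$ with $\epsilon$ small. Then $\|\rho(\cdot-y)-\rho\|_{L^1}\le N\min(2,C\jp y\sqrt\epsilon)$. By (F4),
$$\varphi=\aph\,G*(\sigma'-\rho),\qquad\sigma'=\mathfrak m*\sigma+\rho-\mathfrak m*\rho.$$
Put $f=f_0+|\sigma'|$. By dominated convergence, $\|f\|_{L^1}/N$ tends to zero with $\epsilon$, uniformly in the data. The function $h=G*(\rho+f)$ is allowed in the supremum. We estimate $\int\rho\varphi/h$ in two ways.

Let $U=G*f$, $S=\{G*\rho<3U\}$ and $n=\int_S\rho$. The triangle inequality gives
$$\frac{U(x)+U(y)}{|x-y|}\ge\int\frac{f(z)\,dz}{|x-z||y-z|}.$$
If $n>0$, symmetrization and the Cauchy-Schwarz inequality then yield
$$3n\ge\iint_{S\times S}\frac{\rho(x)\rho(y)}{U(x)|x-y|}\ge\frac12\int f(z)\Big(\int_S\frac{\rho(x)\,dx}{U(x)|x-z|}\Big)^2dz\ge\frac{n^2}{2\|f\|_{L^1}}.$$
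So $n\le6\|f\|_{L^1}$. We have $\varphi/h\le-\aph/2$ outside $S$ and $|\varphi|/h\le\aph$ everywhere. Hence
\begin{equation}\label{rep}
\int\frac\varphi h\rho\le\aph\Big(-\frac N2+9\|f\|_{L^1}\Big).
\end{equation}

For the opposite bound, note that $T=1+a|p|^2+O(|p|^4)$ near $0$, with $a>0$. Thus $(T-\lambda)^{-1}-(1+a|p|^2-\lambda)^{-1}$ is bounded uniformly in $p$ and $\lambda<1$. Let $L$ act by right multiplication, which commutes with $x$ and $p$. Put $J=FP_+\varphi Y+\cR$ and $u=(1+a|p|^2-L)^{-1}J$. Since $\xi=(T-L)^{-1}J$, we get $\|u-\xi\|_2\le C\|J\|_2$. Using also $P_-\xi=0$, we find
\begin{equation}\label{close}
\|u-Y\|_2^2+\|(1-P_+(0))Y\|_2^2\le C\epsilon N.
\end{equation}

Let $\tilde h$ be a mollification of $h$ plus a positive constant. It is smooth, bounded and superharmonic. With $g=u/\tilde h$, Lieb's identity gives
$$\re\jp{g,J}\ge a\re\jp{g,-\Delta(\tilde hg)}=a\int\tilde h|\nabla g|^2-\frac a2\int|g|^2\Delta\tilde h\ge a\int\tilde h|\nabla g|^2.$$
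The multiplier $FP_+-P_+(0)$ is the product of $p$ with a symbol of order $-1$. Therefore $J=P_+(0)\varphi Y+\cR+\operatorname{div}\mathcal G$ with $|\mathcal G|\le k_0*|\varphi Y|$, where $k_0\ge0$ is radial and integrable. Superharmonicity gives $k_0*\tilde h\le C\tilde h$. By Cauchy-Schwarz,
$$\int\frac{|\mathcal G|^2}{\tilde h}\le\int\frac{k_0*\tilde h}{\tilde h}\ k_0*\frac{\varphi^2\rho}{\tilde h}\le C\int\frac{\varphi^2\rho}{\tilde h}.$$
We integrate the divergence by parts and absorb $\nabla g$, which gives
$$0\le\re\jp{u,\tilde h^{-1}(P_+(0)\varphi Y+\cR)}+C\int\frac{\varphi^2\rho}{\tilde h}.$$
We remove the mollification, then the constant, by dominated convergence. With \eqref{close} and $|\varphi|\le\aph h$, the result is $\int\rho\varphi/h\ge-C\sqrt\epsilon N$. This contradicts \eqref{rep} for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By charge conjugation it suffices to exclude $q_M=\infty$. Suppose this holds, and consider minimizers $Q$ of charge $q\to\infty$. For large $q$ we have $0<\mu<1$. In this proof constants may depend on $\nu$.

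Using the midpoint of two minimizers as a trial state, we find
$$\frac\alpha8\|\rho_Q-\rho_{Q'}\|_\cC^2\le\frac{E^\nu(q)+E^\nu(q')}2-E^\nu\Big(\frac{q+q'}2\Big).$$
By (F1), $E^\nu(q)-q$ has a finite limit. Hence $\phi$ converges in $\dot H^1$ as $q\to\infty$.

Write $P=P_{\rm v}+\gamma$ with $P_{\rm v}=\mathbf 1_{(-\infty,0)}(H)$, and let $Q_{\rm v}=P_{\rm v}-P_-$. The operator $0\le\gamma\le1$ has finite rank and commutes with $H$. Let $N=\tr\gamma$.

\subsubsection*{Step 1: The vacuum.}
The Kato-Seiler-Simon inequality $\|f(p)g(x)\|_r\le\|f\|_{L^r}\|g\|_{L^r}$, $r\ge2$, implies
\begin{equation}\label{KSS}
\int_0^\infty\|e^{-tT}\phi\|_r\,dt\le C\|\phi\|_{L^r},\qquad r=4,6.
\end{equation}
The operator $X=P_+P_{\rm v}$ is Hilbert-Schmidt and solves $TX-XH=P_+\phi P_{\rm v}$. So
$$X=\int_0^\infty e^{-tT}P_+(\phi X+\phi P_-)P_{\rm v}e^{tH}dt.$$
By \eqref{KSS} and (F5), $\|X\|_2\le C+C\|X\|_3\le C+C\|X\|_2^{2/3}$. The operator $P_-(1-P_{\rm v})$ is treated in the same way. Therefore $\|Q_{\rm v}^\dg\|_1=\|Q_{\rm v}\|_2^2\le C$ and $N=q+O(1)$.

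As in \cite{GLS}, we control the nonlinear density by $\|\phi\|_{L^4}$, which is finite since $\Delta\phi\in L^1$. From $[H,P_{\rm v}]=0$ we get $Q_{\rm v}^\od=Q_1[\phi]+\cL([\phi,Q_{\rm v}])$. The operator $Q'=-\mathsf CQ_{\rm v}\mathsf C^{-1}$ solves the same equation with $-\phi$ in place of $\phi$. Hence $Q_{\rm e}=(Q_{\rm v}+Q')/2$ and $Q_{\rm o}=(Q_{\rm v}-Q')/2$ satisfy
$$Q_{\rm e}^\od=\cL([\phi,Q_{\rm o}]),\qquad Q_{\rm o}^\od=Q_1[\phi]+\cL([\phi,Q_{\rm e}]).$$
By \eqref{KSS}, first $\|Q_{\rm e}\|_{4/3}\le C(1+\|\phi\|_{L^4})$, and then $\|Q_{\rm o}-Q_1[\phi]\|_1\le C(1+\|\phi\|_{L^4}^2)$. Since $Q_{\rm o}$ and $Q_{\rm v}$ have the same density,
$$\cD\phi=\sigma-\rho_\gamma,\qquad\|\sigma\|_{L^1}\le C(1+\|\phi\|_{L^4}^2).$$
By (F4), $\|\phi\|_{L^{3,\infty}}\le C(N+\|\sigma\|_{L^1})$. We apply the inequality $\|f\|_{L^4}^2\le C\|f\|_{L^6}\|f\|_{L^{3,\infty}}$ to $\phi-\phi_0$, where $\phi_0\in C_c^\infty$ is close in $L^6$ to the limit of $\phi$. For every $\epsilon>0$ and large $q$, this gives $\|\phi\|_{L^4}^2\le\epsilon(N+\|\sigma\|_{L^1})+C_\epsilon$. Thus $\|\sigma\|_{L^1}=o(N)$.

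\subsubsection*{Step 2: The electrons.}
Let $L$ be the restriction of $H$ to the range of $\gamma$, so that $0\le L\le\mu$. Let $Y=\gamma^{1/2}$ and $\xi=FP_+Y$. Since $DY-YL=\phi Y$ (compressed in the sharp case), \eqref{system} holds with $\varphi=\phi$ and $\cR=0$.

As $\phi$ is bounded in $L^6$, we have $\|T\mathbf 1_{[0,1]}(H)\|\le C$. Hence
$$\|\phi Y\|_2\le\|\phi T^{-1}\|_6\|TY\|_3\le CN^{1/3}.$$
The equation for $Y$ gives $\|P_-Y\|_2\le CN^{1/3}$ and $\|TY\|_2\le\sqrt N+CN^{1/3}$. Since $T^2-1\ge|p|^2$, we deduce $\|\nabla Y\|_2^2=o(N)$, and then $\|\xi-Y\|_2^2=o(N)$. With $f_0=0$, the right side of \eqref{Liebineq} is $o(N)$, a contradiction.\qed

\subsection{Proof of Theorem \ref{T2}}
If $q_m=q_M$, both equal $Z$. Otherwise let $Q$ be a minimizer with $q_m<q<q_M$. By charge conjugation we may assume $0\le\mu<1$. We must prove $|q-Z|\le C\capa(\Omega_\ell)$. From now on constants do not depend on $\nu$ or $q$.

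\subsubsection*{Step 1: \emph{A priori} estimates.}
Since $\E^\nu(Q)\le|q|\le\tr M$, we have
\begin{equation}\label{apriori}
\tr(T-1)M+\frac\alpha2\|\rho_Q\|_\cC^2\le\alpha\jp{\nu,\rho_Q}_\cC.
\end{equation}
The left side is therefore at most $C\|\nu\|_\cC^2$. For $s>1$ it is at most $CZ_*^2/\ell$, by the next lemma. For the sharp cut-off, the corresponding energy scale $Z^{5/3}$ was found by Sabin \cite{Sabin}.

\begin{lemma}\label{steep}
Consider a cut-off of order $s>1$, or the sharp cut-off with $\ell:=Z_*^{1/3}$. For every $\nu\in L^1\cap\cC$ and every state $Q$,
$$\alpha|\jp{\nu,\rho_Q}_\cC|\le\frac12\tr(T-1)M+\frac\alpha4\|\rho_Q\|_\cC^2+CZ_*^2/\ell.$$
\end{lemma}
\begin{proof}
Write $G*\nu=V_1+V_2$ with $V_2=\min(G,1/\ell)*\nu$. Then
$$\|\nabla V_2\|_{L^2}^2\le CZ_*^2/\ell,\qquad\|V_1\|_{L^1}\le CZ_*\ell^2,\qquad\|V_1\|_{L^2}^2\le CZ_*^2\ell.$$
The first bound takes care of $V_2$. In the sharp case $|\rho_Q|\le C$, and we are done.

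Otherwise let $\kappa^3=Z_*/\ell^3\ge1$ and $\Pi_\kappa=\mathbf 1(|p|\le\kappa)$. The density $\rho'$ of $\Pi_\kappa Q\Pi_\kappa$ is bounded by $C\kappa^3$, so $|\int V_1\rho'|\le CZ_*^2/\ell$. Up to a constant, the Fourier transform of $\rho_Q-\rho'$ at $k$ is the integral of $\tr\widehat Q(p+k,p)$ over $\max(|p|,|p+k|)>\kappa$. The Cauchy-Schwarz inequality with the weight $T(p)+T(p+k)-2$ gives
$$\|\rho_Q-\rho'\|_{L^2}^2\le C\kappa^{3-m}\tr(T-1)Q^2\le C\ell^{-2}\tr(T-1)M.$$
We conclude with the $L^2$ bound on $V_1$.
\end{proof}

\subsubsection*{Step 2: Localization.}
A \emph{weight} is a smooth function $0<\omega\le C$ with $|\partial^i\omega|\le C_i\omega$ and $\omega(x)\le C\jp{x-y}^4\omega(y)$. A \emph{localization function} is a smooth $0\le\chi\le1$ with $|\partial^i\chi|\le C_i\omega$ for $i\ne0$. We write $\chi\prec\theta$ if $\chi\theta_0=\chi$ and $\theta_0\theta=\theta_0$ for a third localization function $\theta_0$.

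Let $\Psi^k_n$ be the class of pseudodifferential operators whose symbols satisfy $|\partial_x^i\partial_p^ja|\le C_{ij}\,\omega(x)^n\jp p^{k-|j|}$. We use the standard calculus for the metric $dx^2+\jp p^{-2}dp^2$ \cite[Sections 18.4--18.6]{Ho}. The classes are stable under adjoints, $\Psi^0_0$ acts boundedly on all Sobolev spaces $H^t$, and
$$\Psi^k_n\Psi^{k'}_{n'}\subset\Psi^{k+k'}_{n+n'},\qquad[\chi,\Psi^k_n]\subset\Psi^{k-1}_{n+1}.$$
Each estimate depends polynomially on finitely many seminorms.

We call $A\in\bigcap_k\Psi^k_2$ \emph{negligible}. Such an operator is the product of $\jp p^{-2}\omega$, a bounded operator and $\omega\jp p^{-2}$. Thus $\|T^jAT^j\|_1\le C_j\|\omega\|_{L^2}^2$ for all $j$. If $\chi\prec\theta$ and $A\in\Psi^k_0$, then $\chi A(1-\theta)$ is negligible, because it is unchanged when $A$ is replaced by $[\theta_0,A]$. We say that an operator is \emph{attached to $\chi$} if it is a sum of products of operators in these classes, each product having a factor $\chi$. Multiplying it by $\theta$ on either side changes it by a negligible operator.

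Since $m>1$, the integral $\int\jp p^{-2}T(p+k)^{-1}dp$ is bounded in $k$. It follows that
\begin{equation}\label{HS}
\|T^{-1/2}Af\|_2+\|AfT^{-1/2}\|_2\le C\|\omega f\|_{L^2}\qquad\text{for }A\in\Psi^{-1}_1.
\end{equation}

Take $\chi\prec\theta\prec\theta'$, all constant near infinity, with $\theta'=0$ near $\Omega$. Put
$$\psi=\theta'\phi,\qquad W=\chi^\dg,\qquad R=\chi^\od\in\Psi^{-1}_1,\qquad A_\pm=P_\pm W\theta.$$
With $t_\pm=\max(\pm t,0)$, we introduce the nonnegative quantities
$$\Xi_\pm=\tr A_\pm(H-\mu)_\mp A_\pm^*,\qquad\Xi=\Xi_++\Xi_-,$$
$$\cT_\mu=\tr(T-\mu)WQ^{++}W-\tr(T+\mu)WQ^{--}W,\qquad\cT(\chi)=\|T^{1/2}\chi M^{1/2}\|_2^2.$$
Below, traces are computed after conjugation by $T^{1/2}$ when necessary. We write $\|\cdot\|_{L^2_{\rm u}}$ for the uniformly local $L^2$ norm.

\begin{lemma}\label{loc}
We have
\begin{multline}\label{identity}
\Xi+\cT_\mu+\frac{\|\nabla(\chi\phi)\|_{L^2}^2-\|\phi\nabla\chi\|_{L^2}^2}{4\pi\alpha}=-\frac12\tr[W,[W,T]]M\\
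-\re\tr(\chi R+R\chi-R^2)\psi Q+O\big(\|\omega\|_{L^2}^2(1+\|\psi\|_{L^2_{\rm u}})\big).
\end{multline}
\end{lemma}
\begin{proof}
By \eqref{scf}, $(H-\mu)_-=-(H-\mu)P$ and $(H-\mu)_+=(H-\mu)(1-P)$. The factor $\theta$ gives $A_\pm H=A_\pm(D-\psi)$, which removes the potential near the nuclei. Next, $A_\pm-P_\pm W$ is negligible and $\|\jp p^{-2}\psi\|\le C\|\psi\|_{L^2_{\rm u}}$. By cyclicity and $\|P\|\le1$, replacing $A_\pm$ by $P_\pm W$ costs the stated error. Since $PP_+=QP_+$ and $(1-P)P_-=-QP_-$, we obtain, up to this error,
$$\Xi=-\re\tr W^2(D-\mu)Q^\dg+\re\tr(W^2\psi Q)^\dg.$$
The conjugated operators are trace-class, by (F5) and $\tr TM<\infty$. Inserting $\mathbf 1(|p|\le n)$ on both sides and letting $n\to\infty$ shows that conjugation does not change the traces $\Xi_\pm$ of the nonnegative forms.

Now use $W^2T+TW^2=2WTW+[W,[W,T]]$ and $W^2=\chi^2-(\chi R+R\chi-R^2)$. Finally, $\tr(\chi^2\phi Q)^\dg=\int\chi^2\phi\rho_Q$, and $4\pi\alpha\rho_Q=\Delta\phi$ outside $\Omega$. An integration by parts gives \eqref{identity}.
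\end{proof}

\subsubsection*{Step 3: A Keller-Osserman estimate.}
For the ball $B_r=B(x_0,r)$ we define the local energy
$$e(r)=e_{x_0}(r)=\|M^{1/2}\|_{H^{m/2}(B_r)}^2+\int_{B_r}\big(|\nabla\phi|^2+r^{-2}\phi^2\big).$$
The first norm is the restriction norm of the vector-valued function $M^{1/2}$.

\begin{lemma}\label{KO}
Let $\vartheta=2m/(m+3)$. There are $a,C>0$ such that, if $r\ge1$, $0<\epsilon,\delta\le1$ and $r'=(1+\delta)r<\dist(x_0,\Omega)$, then
\begin{equation}\label{KOineq}
e(r)\le\epsilon\,e(r')+C(\epsilon\delta)^{-a}\big(r^4+r^{1-3\vartheta}e(r')^\vartheta\big).
\end{equation}
\end{lemma}
\begin{proof}
We use the weight $\omega=r^{-1}\jp{(x-x_0)/r}^{-4}$, for which $\|\omega\|_{L^2}^2=Cr$. We write $C_*$ for constants of the form $C(\epsilon\delta)^{-a}$. Consider $\chi\prec\theta\prec\theta'$ supported in $B_{r'}$ and varying on the scale $\delta r$.

We have $\cT_\mu+\frac12\tr[W,[W,T]]M=\cT(\chi)+\tr AM$, where $A\in\Psi^{m-1}_0$ is symmetric and attached to $\chi$. Young's inequality gives $\pm A\le\epsilon T+C_*\jp p^{-4}$. We replace $A$ by $\theta A\theta$ and use $M\le1$ to get $|\tr AM|\le\epsilon\cT(\theta)+C_*r^3$.

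In the last trace of \eqref{identity} we insert $\theta$ on the left, up to an error of the same size as the one already there. By \eqref{HS} and $Q^2\le M$, this trace is then at most $C_*\|\omega\psi\|_{L^2}\cT(\theta)^{1/2}$. Also $\cT(\theta)\le C\delta^{-a}e(r')$. After a change of $\epsilon$, we obtain
\begin{equation}\label{cacc}
\Xi+\cT(\chi)+\|\nabla(\chi\phi)\|_{L^2}^2\le\epsilon\,e(r')+C_*\big(r^4+r^{-2}\|\psi\|_{L^2}^2\big).
\end{equation}
Let $r''=(1+\delta/2)r$. Choose first $\chi=1$ on $B_r$ and $\theta'$ supported in $B_{r''}$. By Poincar\'e's inequality,
\begin{equation}\label{cacc2}
e(r)\le C\epsilon\,e(r')+C_*\big(r^4+r^{-2}\|\phi\|_{L^2(B_{r''})}^2\big).
\end{equation}

To bound the last term, choose instead $\chi=1$ on $B_{(1+3\delta/4)r}$. Then \eqref{cacc} gives $\Xi\le C_*(r^4+e(r'))$. For $y\in B_{r''}$ and $0<\tau\le\delta/8$, let $g=\eta((\cdot-y)/(\tau r))/\max\eta$. Thus $g\prec\chi$. We write $C_\tau=C_*\tau^{-a}$. For $k\ge1$ we have $0\le g\Pi_kg\le1$, hence
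$$\Xi_\pm\ge\mp\tr\big(\Pi_kgA_\pm(D-\mu-\psi)A_\pm^*g\Pi_k\big).$$
Here $A_\pm^*g-gP_\pm\in\Psi^{-1}_1$. The symbol of $T^{1/2}A_\pm^*g$ is bounded by $C_\tau(g+\omega)\jp p^{m/2}$, so $D-\mu$ contributes at most $C_\tau r^3k^{3+m}$. If $a_\pm$ is the left symbol of $A_\pm^*g$, the trace involving $\psi$ equals
$$(2\pi)^{-3}\iint_{|p|\le k}\psi\,\tr_{\mathbb C^4}(a_\pm^*a_\pm)=\frac{k^3}{3\pi^2}\int g^2\phi+O\big(C_\tau k^2r^{3/2}e(r')^{1/2}\big).$$
Since $k^4\le k^{3+m}$, the two signs together give
$$k^3\Big|\int g^2\phi\Big|\le C_\tau\big(e(r')+r^4+r^3k^{3+m}\big).$$
Choose $k$ such that $r^3k^{3+m}=e(r')+r^4$. The average $\bar\phi(y)=\int g^2\phi/\int g^2$ then satisfies $\bar\phi^2\le C_\tau(r+r^{-3}e(r'))^\vartheta$. Moreover $\|\phi-\bar\phi\|_{L^2(B_{r''})}^2\le\tau^2r^2e(r')$. As $\vartheta<2$,
$$r^{-2}\|\phi\|_{L^2(B_{r''})}^2\le2\tau^2e(r')+C_\tau\big(r^3+r^{1-3\vartheta}e(r')^\vartheta\big).$$
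We insert this in \eqref{cacc2} and take for $\tau$ a small multiple of a large power of $\epsilon\delta$.
\end{proof}

\begin{lemma}\label{unif}
There is $C_0$ such that $e_x(2)\le C$ whenever $\dist(x,\Omega)\ge C_0\ell$.
\end{lemma}
\begin{proof}
If $s<1$, then $\vartheta<1$. By Young's inequality, \eqref{KOineq} gives $e(r)\le\frac12e(r')+C(r'-r)^{-a'}$ for $2\le r<r'\le3$. We iterate along $r_j=3-t^j$, where $t<1$ and $t^{a'}>1/2$. Since $e$ is bounded on $[2,3]$, this gives $e(2)\le C$.

For the other cases, we split $M^{1/2}$ at $|p|=1$ and use $M\le1$ to obtain
\begin{equation}\label{start}
\|M^{1/2}\|_{H^{m/2}(B_r)}^2\le C\tr(T-1)M+Cr^3.
\end{equation}

Let $s=1$, so that $\vartheta=1$. A partition of unity gives $e_x(2r)\le C\sup_{|y-x|\le2r}e_y(r)$, uniformly in $r\ge1$. In \eqref{KOineq} we take $\delta=1$, then $\epsilon$ small, then $r$ large and fixed. This yields $e_x(r)\le\frac12\sup_{|y-x|\le2r}e_y(r)+C$ when $\dist(x,\Omega)>2r$. By \eqref{apriori}, \eqref{start} and Hardy's inequality, $e_y(r)\le C(1+\|\nu\|_\cC^2)$ for all $y$. So $C\ell$ iterations suffice.

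Let $s>1$ and $b=(5m-3)/(m-3)>5$. Then $\vartheta>1$, $1-3\vartheta+b\vartheta=b$ and $Z_*^2/\ell=\ell^b$. Take $\delta=1$ and $\epsilon=2^{-b}/3$. For a small $\kappa>0$ and a large $r_0$, \eqref{KOineq} shows that $e(2r)\le\kappa(2r)^b$ implies $e(r)\le\kappa r^b$, when $r_0\le r<\dist(x,\Omega)/2$. For such $r$, the potential $G*\nu$ contributes at most $CZ_*^2/r$ to $e(r)$. So \eqref{apriori}, Lemma \ref{steep} and \eqref{start} give $e(r)\le C(\ell^b+r^3)$ if also $r\ge\ell$. This is below $\kappa r^b$ when $r$ is a large multiple of $\ell$. We then descend dyadically to $r\simeq r_0$.
\end{proof}

\subsubsection*{Step 4: The energy outside the nuclei.}
Let $\mathfrak n$ be the equilibrium measure of $\Omega_{C_0\ell+3}$. Its mass is
$$\gc=\capa(\Omega_{C_0\ell+3})\le C\capa(\Omega_\ell).$$
The potential $v_0=G*\mathfrak n$ satisfies $0\le v_0\le1$ and $\int|\nabla v_0|^2=4\pi\gc$. The function $v=\eta*v_0$ equals one on $\Omega_{C_0\ell+2}$. From now on the weight is given by
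$$\omega^2=\jp\cdot^{-8}*\mathfrak e,\qquad\mathfrak e=\mathfrak n+|\nabla v_0|^2\,\mathbf 1\big(\dist(\cdot,\{v\ge1/2\})\le1\big).$$
The measure $\mathfrak e$ has bounded mass on unit balls, by $v_0\le1$ and Caccioppoli's inequality. So $\omega$ is a weight, and $\|\omega\|_{L^2}^2\le C\gc$.

An \emph{exterior function} is $\chi=\Theta(v)$, where $\Theta$ is smooth, non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Finitely many fixed profiles $\Theta$ will be used. Such a $\chi$ is a localization function, $1-\chi$ has compact support, and
$$|\Delta\chi|\le|\Theta'(v)\Delta v|+|\Theta''(v)||\nabla v|^2\le C\omega^2.$$
There is always an exterior $\theta$ with $\chi\prec\theta$.

By Lemma \ref{unif}, $\theta\phi$ is bounded in $H^1$ on unit balls for every exterior $\theta$. Summing the same lemma over a partition of unity at scale one, we get
\begin{equation}\label{sum}
\|\omega\theta\phi\|_{L^2}^2+\|T^{1/2}\omega\theta M^{1/2}\|_2^2\le C\gc.
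\end{equation}
Let $Q^\sharp$ be any of $Q$, $Q^\dg$, $Q^{+-}$, $Q^{-+}$, $|Q^{\pm\pm}|^{1/2}$. Then $|Q^\sharp|^2\le M$ and $|Q^{\sharp*}|^2\le M$. Let $A$ be attached to an exterior function. Inserting $\theta$ and factoring out $T^{1/2}\omega\theta$, we deduce from \eqref{sum} that
\begin{equation}\label{rules}
\begin{aligned}
\|AQ^\sharp\|_2^2&\le C\gc&&\text{if }A\in\Psi^{m/2}_1,\\
|\tr AM|&\le C\gc&&\text{if }A\in\Psi^m_2,\\
|\tr A\psi Q^\sharp|&\le C\gc&&\text{if }A\in\Psi^{-2}_2.
\end{aligned}
\end{equation}
We denote by $\rho^{\pm\pm}$ the density of $Q^{\pm\pm}$.

\begin{lemma}\label{ext}
For exterior functions $\chi$ and $\chi'$,
\begin{gather}
\|\nabla(\chi\phi)\|_{L^2}^2+\tr(T-1)\chi Q^{++}\chi+\int\chi^2|\rho^{--}|+\|T^{1/2}\chi Q^{-+}\|_2^2\le C\gc,\label{E1}\\
\Big|\int(\chi^2-\chi'^2)\rho^{++}\Big|\le C\gc.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
We use \eqref{identity} with exterior functions. We have $[W,[W,T]]\in\Psi^{m-2}_2$ and $R^2,[\chi,R]\in\Psi^{-2}_2$. By \eqref{sum} and \eqref{rules},
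$$\cT_\mu+\frac{\|\nabla(\chi\phi)\|_{L^2}^2}{4\pi\alpha}\le2|\tr R\chi\psi Q|+C\gc.$$
We split $Q=Q^\dg+Q^{-+}+Q^{+-}$. Since $R$ is off-diagonal, (F5) and \eqref{rules} give
$$|\tr R\chi\psi Q^\dg|\le\|Q^\dg RT^{1/2}\|_2\,\|T^{-1/2}(\chi\phi)^\od\|_2\le C\sqrt\gc\,\|\nabla(\chi\phi)\|_{L^2}.$$
From $\chi=W+R$, $Q^{-+}Q^{+-}\le-Q^{--}$ and $\mu\ge0$ we get
$$\|T^{1/2}\chi Q^{-+}\|_2\le\sqrt{\cT_\mu}+C\sqrt\gc.$$
With \eqref{HS}, this bounds $|\tr R\psi\chi Q^{-+}|$ and $|\tr\chi R\psi Q^{+-}|$ by $C\sqrt\gc(\sqrt{\cT_\mu}+\sqrt\gc)$. Exchanging $\chi$ and $R$ in the second trace costs $C\gc$. Hence $\cT_\mu+\|\nabla(\chi\phi)\|_{L^2}^2\le C\gc$. Replacing $W$ by $\chi$ with the help of \eqref{rules}, we obtain \eqref{E1}.

For \eqref{E2}, let $u=\chi^2-\chi'^2\in C_c^\infty$ and $\chi,\chi'\prec\theta$. Then
$$\int u\rho^{++}=-\frac1{4\pi\alpha}\int\nabla u\cdot\nabla(\theta\phi)-\int u\rho^{--}-2\re\tr u^{+-}Q^{-+}.$$
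The first two terms are $O(\gc)$ by \eqref{E1}. The last trace is bounded by $\|u^{+-}T^{-1/2}\|_2\|T^{1/2}\theta Q^{-+}\|_2+C\gc\le C\gc$.
\end{proof}

\subsubsection*{Step 5: An $L^1$ bound on the nonlinear polarization.}
Fix exterior functions $\chi_1\prec\chi_2\prec\theta\prec\theta'$ and set
$$Y=\chi_1P_+P^{1/2},\qquad\varphi=\chi_2\phi,\qquad\psi=\theta'\phi.$$
Then $|Y|^2=\chi_1^2\rho^{++}$. The number of outer electrons is $N=\|Y\|_2^2$. We put $\mathcal N=\sqrt{\gc(N+\gc)}$.

\begin{lemma}\label{L1}
We have $\cD\varphi=\sigma-|Y|^2$ with $\|\sigma\|_{L^1}\le C\mathcal N$ and $\int\sigma-N=Z-q$.
\end{lemma}
\begin{proof}
We argue by duality. Let $u\in C_c^\infty$ be real with $|u|\le1$, and let $U=\chi_2u$. With $E_t^\pm=e^{-tT}P_\pm$, consider
$$X=\cL(U)=\int_0^\infty(E_t^+UE_t^--E_t^-UE_t^+)\,dt.$$
By (F5), $T^{1/2}X$ and $XT^{1/2}$ are Hilbert-Schmidt. We can therefore test the equation $[D,Q]=[\phi,Q]+[\phi,P_-]$ against $\theta X\theta$:
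\begin{equation}\label{dual}
\tr Q[D,\theta X\theta]=\tr\theta Q\theta[\psi,X]-\tr[\psi,P_-]\theta X\theta.
\end{equation}

The operators $e^{t/2}E_t^\pm$ are bounded in $\Psi^0_0$. So $(1-\theta)E_t^\pm\chi_2$ and $[D,\theta]E_t^\pm\chi_2$ are negligible, with a factor $e^{-t/2}$. Using only $|u|\le1$, we get
$$\|T(1-\theta)X\|_1+\|[D,\theta]X\|_1+\|(1-\theta)U^\od\|_1\le C\gc.$$
Also $\|\psi T^{-1}\|\le C$, because $\psi$ is bounded in $L^6$ on unit balls. Up to $O(\gc)$, the left side of \eqref{dual} is therefore $\tr QU^\od$. In the same way the last term becomes $-\tr[\psi,P_-]X=\tr Q_1[\psi]U^\od$.

The key point is that $\psi$ commutes with $U$. In $[\psi,X]$ the commutator thus falls only on the factors $E_t^\pm$. By Plancherel's formula,
$$\|[\psi,E_t^\pm]\|_2\le C\|\nabla\psi\|_{L^2}\|\nabla_pE_t^\pm\|_{L^2}\le C\sqrt\gc\;t^{-1/2}e^{-t/4},$$
where we used $|\nabla_pE_t^\pm|\le C\jp p^{-1}e^{-tT/2}$. Hence $\|[\psi,X]\|_2\le C\sqrt\gc$. By Lemma \ref{ext}, $\|\theta Q\|_2^2\le\tr\theta M\theta\le N+C\gc$. We conclude that
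$$|\tr(Q-Q_1[\psi])U^\od|\le C\mathcal N.$$
On the other hand,
$$\frac1{4\pi\alpha}\int U\Delta\psi=\int U\rho_Q=\int U(\rho^{++}+\rho^{--})+\tr QU^\od.$$
Taking the supremum over $u$, we find $\|\chi_2(\cD\psi+\rho^{++})\|_{L^1}\le C\mathcal N$. By \eqref{E2}, $\|\chi_2\rho^{++}-|Y|^2\|_{L^1}\le C\gc$.

It remains to commute $\cD$ with $\chi_2$. We have
$$-4\pi[\cD,\chi_2]\psi=(\alpha^{-1}+B(p))(2\nabla\chi_2\cdot\nabla\psi+\psi\Delta\chi_2)+[B(p),\chi_2]\operatorname{div}\nabla\psi.$$
By the Appendix, $B(p)$ is bounded on $L^1$ and $[B(p),\chi_2]\operatorname{div}\in\Psi^0_1$. The $L^1$ norm of the right side is thus at most $C\|\omega\|_{L^2}\|\nabla\psi\|_{L^2}+C\int\omega^2|\psi|\le C\gc$. This proves the bound on $\sigma$. Finally $\varphi-\phi$ has compact support, so $\int\cD\varphi=\int\cD\phi=Z-q$ by (F3).
\end{proof}

\subsubsection*{Step 6: Lieb's argument.}
We apply Proposition \ref{Lieb} with $f_0=\eta*\mathfrak n$, so that $G*f_0=v$. We take for $L$ the restriction of $H$ to the range of $\mathbf 1_{(-\infty,\mu]}(H)$. To decouple the electrons from the sea, we correct $P_+$ to first order, as in a Foldy-Wouthuysen transformation:
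$$\Gamma=FP_+Q_1[\varphi],\qquad\xi=(FP_+-\Gamma)\chi_1P^{1/2}.$$
We have $T\Gamma-\Gamma D=FP_+\varphi P_-$ and $\chi_1H=(D-\varphi)\chi_1-[D,\chi_1]$. These give \eqref{system} with
\begin{equation}\label{rem}
\cR=\big(FP_+\varphi[P_+,\chi_1]-\Gamma\varphi\chi_1-\Gamma[D,\chi_1]+FP_+[D,\chi_1]\big)P^{1/2}.
\end{equation}

Let $\omega_1^2=\omega^2+\jp\cdot^{-4}*|\nabla\varphi|^2$, so that $\int\omega_1^2\le C\gc$. We claim that the kernels of the three operators $A=FP_+\omega$, $\Gamma$, $\Gamma\jp p^{m-1}$ satisfy
\begin{equation}\label{kernel}
|A(x,y)|\le C_n\,\omega_1(x)\jp{x-y}^{-n}\qquad\text{for all }n.
\end{equation}
This is clear for the first. For the other two we use \eqref{Q1} and $P_+(p)P_-(p)=0$. Their Fourier kernels have the form $\widehat{\nabla\varphi}(p-p')\cdot a(p,p')$, where $a$ is smooth, compactly supported in $p$, and $O(\jp{p'}^{-2})$ together with all its derivatives. So $A(x,y)=\int\check a(x-z,z-y)\cdot\nabla\varphi(z)\,dz$, with $\check a$ a Fourier transform of $a$. By Plancherel's formula, $\sup_{x'}\jp{x'}^n\jp{y'}^n|\check a(x',y')|$ is square integrable in $y'$ for all $n$. The Cauchy-Schwarz inequality in $z$ gives \eqref{kernel}.

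Let $h$ be as in Proposition \ref{Lieb}. By Minkowski's inequality, every Newtonian potential of a nonnegative function satisfies
\begin{equation}\label{harnack}
\|h\|_{L^2(B(y,4))}\le C\jp{x-y}\,h(x).
\end{equation}
For $y\in\operatorname{supp}\mathfrak e$, the left side is bounded below, since $h\ge v$. So $\omega^2/h^2\le C\jp\cdot^{-6}*\mathfrak e$, and
$$\omega\le Ch,\qquad\int\omega^2/h^2\le C\gc.$$
By \eqref{kernel} and \eqref{harnack}, $\|h^{-1}Ag\|_2^2\le C\gc$ for our three operators $A$ and every function $|g|\le Ch$. Up to bounded factors on the right, the first three terms of \eqref{rem} are $(FP_+\omega)\varphi$, $\Gamma\varphi$ and $(\Gamma\jp p^{m-1})\omega$. They are all of this form. The operator $FP_+[D,\chi_1]$ is in $\Psi^{-2}_1$, so its contribution is bounded by $C\int\omega^2/h^2$. The same estimates hold without the factor $h^{-1}$, because $\|\varphi\|_{L^2_{\rm u}}\le C$. Hence
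$$\|\cR\|_2^2+\|h^{-1}\cR\|_2^2\le C\gc.$$

By \eqref{E1}, $\|\min(|p|,1)Y\|_2^2\le C\gc$. Since
$$\xi-Y=\big(F[P_+,\chi_1]-\Gamma\chi_1\big)P^{1/2}-(1-F)Y,$$
we also have $\|\xi-Y\|_2^2\le C\gc$.

The last quantity to estimate is $\|\varphi Y\|_2$. The function $\bar\varphi=\eta*\varphi$ is bounded by $C$. Testing the equation of Lemma \ref{L1} against $|\bar\varphi|$ gives
$$\int\bar\varphi^2|Y|^2\le C\int|\bar\varphi||Y|^2\le C\|\sigma\|_{L^1}+C\|\nabla\varphi\|_{L^2}^2\le C\mathcal N.$$
By Lemma \ref{unif} and the embedding $H^{m/2}\subset L^3$, $|Y|^2$ is bounded in $L^{3/2}$ on unit cubes. H\"older's and Sobolev's inequalities on each cube give
$$\int(\varphi-\bar\varphi)^2|Y|^2\le C\|\varphi-\bar\varphi\|_{H^1}^2\le C\gc.$$

Proposition \ref{Lieb} now reads $\epsilon_0N\le C\sqrt{\gc(N+\gc)}$, so that $N\le C\gc$. By Lemma \ref{L1},
$$|q-Z|\le N+\|\sigma\|_{L^1}\le C\gc\le C\capa(\Omega_\ell).$$
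Theorem \ref{T2} is proved.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $\Phi(z)=-\min\E^{z\nu_1}$, the minimum being over all states. This function is even and convex, and $\Phi(0)=0$. Let $I_z$ be the interval $[q_m,q_M]$ for $\nu=z\nu_1$. By (F2), every state $Q$ of charge $q$ satisfies
$$\E^{z\nu_1}(Q)\ge-\Phi(z)+\dist(q,I_z).$$
Take a global minimizer at $z$ and apply this inequality to it at $z\pm t$. Since the energy is affine in $\nu$, we obtain
$$\Phi(z+t)+\Phi(z-t)-2\Phi(z)\ge\dist(I_{z-t},I_{z+t}).$$
Let $d>\mathcal I(Z)$ and $t=2d$. For $|z|\le Z$ we have $I_z\subset[z-d,z+d]$. So the second difference is at least $2d$ whenever $|z|+t\le Z$. By induction, $\Phi(nt)\ge n^2d$ for all integers $0\le n\le Z/t$. Since $\Phi$ is non-decreasing on $[0,\infty)$,
\begin{equation}\label{lower}
\Phi(Z)\ge\frac{(Z-2d)_+^2}{4d}\qquad\text{for all }d>\mathcal I(Z).
\end{equation}

By (F1), $\Phi(Z)\le\frac\alpha2Z^2\|\nu_1\|_\cC^2$. If $\mathcal I$ is bounded, we let $Z\to\infty$ in \eqref{lower} and obtain $(i)$. If it is unbounded, $(i)$ is obvious.

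In the cases of $(ii)$, Lemma \ref{steep} gives $\Phi(Z)\le CZ^2/\ell$ for $Z\ge1$, with $C$ depending on $\nu_1$. By \eqref{lower}, either $\mathcal I(Z)\ge Z/4$ or $\mathcal I(Z)\ge c\ell$. Each of these implies $(ii)$.\qed

\appendix
\section{Study of the function $B$}
\begin{lemma}
For a cut-off of order $s$, $B$ is smooth and $|\partial^jB(k)|\le C_j\jp k^{1-m-|j|}$ for all $j$. In particular $B(p)$ is the convolution with an $L^1$ function.
\end{lemma}
\begin{proof}
The numerator in \eqref{defB} equals $\frac12\tr(P_+(p+k)-P_+(p))^2$. The integrand is thus symmetric in the two momenta, and invariant when both change sign. We may therefore insert a smooth function of $\jp p/\jp{p+k}$ which restricts the integral to $\jp p\le2\jp{p+k}$.

In this region $\jp{p+k}$ is comparable to $\lambda=\jp p+\jp k$. For every $j$, the $j$-th derivative in $k$ of $P_+(p+k)-P_+(p)$ is $O(\jp k^{1-|j|}/\lambda)$. The $j$-th derivative of the integrand is therefore $O(\jp k^{2-|j|}\lambda^{-2-m})$. Since $m>1$, integration gives $|\partial^j(|k|^2B)|\le C_j\jp k^{3-m-|j|}$. The smooth function $|k|^2B$ is radial and vanishes at $0$, so $B$ is smooth there too. Finally, a symbol of negative order has an integrable kernel.
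\end{proof}

\end{document}
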